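# Critical nonlinear rotation for the emergence of giant vortices in a toroidal condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically when a density-dependent gauge potential turns a rotating toroidal Bose-Einstein condensate into a giant vortex. The transition is caused by screening: a state of circulation $\nu$ feels the coupling $g-C\nu$, where $C$ is the nonlinear rotation strength. For a ring of large radius $R$ rotating at frequency $\Omega$, and for $R\ll g\ll R^2$, we prove that the transition occurs at $C_*=g/\Omega R^2$. As $C$ approaches $C_*$ from below, the vorticity in the annulus decreases as $(C_*-C)^{1/3}$. In an explicit window of width of order $1/R$, every ground state is exactly a giant vortex, and we compute its circulation. We also show that, for arbitrary $g$ and $\nu$, no giant vortex is stable unless $C=C_*+O(1/R)$. Nonlinear rotation therefore raises the largest coupling that supports a stable giant vortex from order $R$ to order $R^2$, and no further. Because the energy turns out to be unbounded below for every $C\neq0$, ground states are defined under a density ceiling, which we prove is not reached in either phase.

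## I. Introduction

A superfluid can carry angular momentum in an array of singly quantized vortices or in a flow around one multiply quantized core. In anharmonic and ring-shaped traps, the competition between these arrangements produces a transition from a vortex lattice to a giant vortex [1–3]. For ordinary rotation in flat and anharmonic traps, the disappearance of vortices from the bulk has been established rigorously [4,5]. Symmetric vortices are known to lose their minimality at strong repulsion [6], and the passage from a giant vortex to a bright soliton under attraction was recently derived [7].

Density-dependent gauge potentials [8], now realized experimentally [9,10], provide a further control parameter. In one dimension they make the interaction depend on the velocity of the gas [11,12]. In two dimensions they can act as a rotation whose frequency varies with the density [13]. This nonlinear rotation gives rise to vortex rings [14] and shifts the nucleation threshold [15].

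The work closest to ours is that of Boral, Sarkar, Edmonds, Muruganandam and Mishra [16]. They found numerically that increasing the nonlinear rotation in a toroidal trap converts a ring-shaped vortex lattice into a giant vortex. The circulation of that vortex is sensitive to $C$, and its chemical potential is negative, which they associate with attractive interactions. The combination $g-C\nu$ already appears in their hydrodynamic equations. Their analysis takes $\nu$ as an input, however, and gives no formula for the transition point.

Here we derive the transition from the full two-dimensional energy in the limit of a large ring. For $R\ll g\ll R^2$ and $C\geq0$ we obtain the following sequence.

1. If $R(C_*-C)\to\infty$, the ground state is an annulus with uniform coarse-grained vorticity.
2. If $R(C_*-C)$ tends to a value in $(0,\Delta)$, where
$$
\Delta=\frac{\pi^{3/2}(1-\Omega^2)}{\Omega^2(1+3\Omega^2)^{1/4}},
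$$
then every ground state is exactly axisymmetric, with its only zero at the origin.
3. If $R(C-C_*)$ stays above a positive constant, no giant vortex is stable.

We also treat couplings of order $R^2$, for which $C$ remains finite. From earlier work we borrow the energy splitting of Ref. [17] and the potential-function method of Refs. [4,5,18]. The additional steps needed here are to control the density-current coupling, to pass from small excess energy to exact symmetry, and to prove instability uniformly in $C$.

Section II presents the model. Section III treats the vortex-filled annulus, Sec. IV the giant vortex, and Sec. V the necessary conditions for stability. We conclude in Sec. VI and collect the technical estimates in three appendices.

## II. Mean-field model

We use the dimensionless Gross-Pitaevskii (GP) equation of Ref. [16], writing $C$ for their $\tilde C$:
$$
i\partial_t\psi=\Big[-\tfrac12\nabla^2+V-(\Omega+Cn)\hat L_z+gn\Big]\psi .\tag{1}
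$$
Here $V=\frac12(r-r_0)^2$, $n=|\psi|^2$ and $\int n=1$. Integrals without a stated measure are over the plane, and $0<\Omega<1$ is fixed. Equation (1) is generated by
$$
E[\psi]=\int\Big[\tfrac12|\nabla\psi|^2+Vn+\tfrac g2n^2-\big(\Omega+\tfrac C2n\big)j[\psi]\Big],\qquad j[\psi]=\mathrm{Im}(\psi^*\partial_\theta\psi).\tag{2}
$$

This energy has no lower bound if $C\ne0$. To see this, take a smooth, real, normalized radial function $\varphi$ of compact support, and set $\psi=\epsilon^{-1}\varphi((\mathbf r-\mathbf e_1)/\epsilon)e^{ik\mathbf e_2\cdot\mathbf r}$. Then $j[\psi]=k(\mathbf e_1\cdot\mathbf r)n$, so at fixed $k$
$$
E=\frac1{2\epsilon^2}\int\big[|\nabla\varphi|^2+(g-Ck)\varphi^4\big]+O(1).\tag{3}
$$
For large $Ck$ this tends to $-\infty$ as $\epsilon\to0$. Every stationary state is thus at best metastable.

The collapse requires arbitrarily high density, where the perturbative derivation of Eq. (1) fails. To exclude it, we first locate the rotating cloud by writing
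$$
V-\tfrac12\Omega^2r^2=V_0+\tfrac12(1-\Omega^2)x^2,\qquad x=r-R,\quad R=\frac{r_0}{1-\Omega^2},\quad V_0=-\frac{\Omega^2r_0^2}{2(1-\Omega^2)}.\tag{4}
$$
We then fix any $\Lambda\ge1$ and define a *ground state* as a minimizer of $E$ among normalized states with
$$
n\le n_\Lambda(r)=\frac{\Lambda}{2\pi R}\min\Big(1,\frac{R^2}{r^2}\Big).\tag{5}
$$
In both phases studied below the ground states stay strictly under this ceiling, so they are stationary solutions of Eq. (1).

The natural parameters are
$$
C_*=\frac{g}{\Omega R^2}=\frac{g(1-\Omega^2)^2}{\Omega r_0^2},\qquad \gamma_0=\frac{\Omega R}{2\pi}(C_*-C),\qquad c=\frac C{2\pi}.\tag{6}
$$
With $D=\nabla-i\Omega r\mathbf e_\theta$ we have $j[\psi]=\Omega r^2n+r\,\mathrm{Im}(\psi^*D_\theta\psi)$. Hence $E=V_0+E_0+E_1$, where
$$
E_0=\int\Big[\tfrac12|D\psi|^2+\tfrac12(1-\Omega^2)x^2n+\pi R\gamma_0n^2\Big],\tag{7}
$$
$$
E_1=-\frac C2\int\Big[\Omega x(r+R)n^2+rn\,\mathrm{Im}(\psi^*D_\theta\psi)\Big].\tag{8}
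$$
Under Eq. (5), $(r+R)n\le\Lambda/\pi$. The energy is then coercive, and $E_1$ is weakly continuous because the energy space embeds compactly in $L^2$. Ground states therefore exist.

A *giant vortex* is a finite-energy stationary state $f(r)e^{i\nu\theta}$ with $\nu\neq0$ and $f>0$ for $r>0$. Its profile obeys
$$
-\tfrac12\nabla^2f+Uf+Gf^3=\mu f,\qquad G=g-C\nu,\tag{9}
$$
where
$$
U=\frac{\nu^2}{2r^2}+V-\Omega\nu=V_0+\tfrac12w^2+\tfrac12(1-\Omega^2)x^2,\qquad w=\frac\nu r-\Omega r .
$$
For $G>0$ the radial energy is strictly convex in $f^2$. We denote its unique positive minimizer by $f_\nu$ and its minimum by $E_\nu$. We also write $A=\int f^2/r^2$ and $B=\int f^4$. The letters $K$ and $\kappa$ denote positive constants independent of $R$, which may change from line to line.

## III. Ground state and Thomas-Fermi analysis

We begin below the transition, where the screened repulsion is still strong. Define
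$$
d=\Big[\frac{3\gamma_0}{2(1-\Omega^2)}\Big]^{1/3},\qquad n_{\rm TF}=\frac{3}{8\pi Rd}\Big(1-\frac{x^2}{d^2}\Big)_+ .\tag{10}
$$

**Result 1.** *Let $R\to\infty$ and $\gamma_0\to\infty$, with $C$ and $g/R^2$ bounded. Every ground state satisfies $n\le (K/d)\,n_\Lambda$ and $\int(n-n_{\rm TF})^2=o(1/Rd)$. On each shell $\mathcal S=\{s_1<x/d<s_2\}$ with fixed $-1\le s_1<s_2\le1$, its mean circulation is*
$$
\frac{\int_{\mathcal S}j[\psi]}{\int_{\mathcal S}n}=\Omega R^2+2\Omega R\,\frac{\int_{\mathcal S}x\,n_{\rm TF}}{\int_{\mathcal S}n_{\rm TF}}+o(Rd).\tag{11}
$$

The circulation thus grows linearly across the annulus, as it does for a vortex density $\Omega/\pi$. Its total increase is the coarse-grained number of vortices in the annulus:
$$
N_v\simeq4\Omega Rd=4\Omega R\Big[\frac{3\Omega R\,(C_*-C)}{4\pi(1-\Omega^2)}\Big]^{1/3}.\tag{12}
$$

To prove Result 1, note that $1\ll d\le KR^{1/3}$, and that Eq. (8) gives $|E_1|\le K\sqrt{E_0}$. Completing the square in Eq. (7) yields
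$$
E_0\ge E_{\rm TF}+\int\Big[\tfrac12|D\psi|^2+\pi R\gamma_0(n-n_{\rm TF})^2\Big],\qquad E_{\rm TF}=\tfrac3{10}(1-\Omega^2)d^2.\tag{13}
$$

For the upper bound we use a lattice trial state, in the spirit of Ref. [19]. Let $\Theta$ be Abrikosov's lattice function for the field $2\Omega$. It is smooth with isolated zeros, and $|\Theta|$ and $|D\Theta|$ are doubly periodic. Put $\Theta_\epsilon=\Theta/(|\Theta|^2+\epsilon^2)^{1/2}$ and take $\psi\propto\varphi(x/d)\Theta_\epsilon$, where $\varphi$ is a smooth, compactly supported approximation of $(1-s^2)_+^{1/2}$.

For fixed $\epsilon$ and $\varphi$, this state obeys Eq. (5) at large $d$, and $\int|D\psi|^2$ stays bounded. In the other terms of $E_0$, the factors $|\Theta_\epsilon|^2$ and $|\Theta_\epsilon|^4$ can be replaced by their cell averages as $d\to\infty$. These averages tend to one as $\epsilon\to0$. Refining $\varphi$ last gives $\min E\le V_0+E_{\rm TF}+o(d^2)$.

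For a ground state, the integral in Eq. (13) is therefore $o(d^2)$. This proves the density estimate, which implies $\int_{\mathcal S}|n-n_{\rm TF}|\to0$. It also gives
$$
\int_{\mathcal S}\big|j[\psi]-\Omega r^2n\big|\le 2R\,\|D\psi\|_2=o(Rd),
$$
and Eq. (11) follows. The pointwise bound on $n$ is proved in Appendix C.

## IV. Giant vortex formation

We next take $\gamma_0$ to be of order one. Set
$$
\omega=\sqrt{1+3\Omega^2},\qquad m=\frac{\omega^2}{1-\Omega^2},\qquad q=\frac{\nu-\Omega R^2}{R},\qquad\gamma=\frac G{2\pi R}=\gamma_0-cq .
$$
Let $\rho=u^2$ be the normalized minimizer of the one-dimensional problem
$$
e(\gamma)=\min_u\int_{\mathbb R}\Big[\tfrac12u'^2+\tfrac12\omega^2y^2u^2+\tfrac\gamma2u^4\Big]dy,\tag{14}
$$
and let $\bar\rho(\gamma)=\int\rho^2dy=2e'(\gamma)$. Appendix A shows that, as $R\to\infty$, $E_\nu-V_0\to q^2/2m+e(\gamma)$ and $2\pi rf_\nu^2\to\rho(x-2\Omega q/\omega^2)$ uniformly. It also shows that $\rho\le\rho_0$ and $\bar\rho\le\rho_0/\sqrt2$, where $\rho_0=\sqrt{\omega/\pi}$. Finally, define
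$$
T_*=\frac{\gamma_0\rho_0+\sqrt{\gamma_0^2\rho_0^2+4\omega^2}}{2\omega^2},\qquad\gamma_-=\gamma_0-\frac{mc^2\rho_0}{2\sqrt2}.\tag{15}
$$

**Result 2.** *Let $R\to\infty$, and let $(\gamma_0,c)$ converge to values for which $\gamma_->0$ and*
$$
2\Omega T_*+|c|\rho_0\sqrt{T_*/2}+\frac{c^2\Lambda}{4\gamma_-}<1.\tag{16}
$$
*For large $R$, every ground state equals $f_\nu(r)e^{i\nu\theta}$ up to a constant phase, and $\sup(n/n_\Lambda)<1$. The circulation satisfies*
$$
\nu=\Omega R^2+\frac{1+3\Omega^2}{1-\Omega^2}\,\frac{CR}{4\pi}\,\bar\rho\Big(\frac{g-C\nu}{2\pi R}\Big)+o(R).\tag{17}
$$

If $g\ll R^2$, then $c\to0$ and Eq. (16) reduces to $0<\gamma_0\rho_0<(1-\Omega^2)/2\Omega$, whatever the value of $\Lambda$. This is the window $0<R(C_*-C)<\Delta$ of Sec. I. The inequality is strict, so a window also exists for all $0\le g\le\kappa R^2$ with $\kappa$ small.

The proof rests on an exact identity. Write $\psi=fe^{i\nu\theta}\chi$ with $f=f_\nu$, and put $\sigma=n-f^2$. Then $j[\psi]=\nu n+f^2j[\chi]$. Multiplying Eq. (9) by $f|\chi|^2$ and integrating by parts gives
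$$
E[\psi]-E_\nu=\int\Big[\tfrac12f^2|\nabla\chi|^2+\tfrac G2\sigma^2+\frac vrf^2j[\chi]-\tfrac C2\sigma f^2j[\chi]\Big],\qquad v=w-\tfrac C2rf^2.\tag{18}
$$
We first work with states that vanish near the origin and at infinity, and remove this restriction in Sec. IV B. It suffices to prove the result along a subsequence of any given sequence of parameters.

### A. Choice of the circulation

Choose $q_1$ slightly larger than $m|c|\rho_0/(2\sqrt2)$, so that $\gamma_0-|c|q_1>0$. Let $\nu_0$ minimize $E_\nu$ over the integers with $|q|\le q_1$. The limiting energy $q^2/2m+e(\gamma_0-cq)$ has derivative $q/m-c\bar\rho/2$, which is negative at $-q_1$ and positive at $q_1$. Along a subsequence, $q$ therefore converges to an interior point where
$$
q=\tfrac12mc\bar\rho,\qquad \gamma_-\le\gamma\le\gamma_0.\tag{19}
$$

Define $\delta_\nu=\int_0^\infty f^2v\,dr$. The trial states $\chi=e^{\pm i\theta}$ change the energy by $A/2\pm2\pi\delta_\nu$, and for $\nu=\nu_0$ neither can lower it. Moreover $A\le K/R^2$, because $\nu/r=w+\Omega r$ and $\int(w^2+x^2)f^2\le K$. Hence
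$$
|\delta_{\nu_0}|\le K/R^2.\tag{20}
$$
For $\nu=\nu_0+N$ with $N$ bounded, Eq. (19) still holds in the limit, and Appendix B gives $\delta_\nu=o(1/R)$.

### B. Lower bound on the energy

Take any such $\nu$ and a radius $s\in[R-1,R+1]$. Define
$$
F(r)=\int_0^rf^2v\,dr'\quad(r<s),\qquad F(r)=-\int_r^\infty f^2v\,dr'\quad(r>s),
$$
and $\Gamma_\nu(r)=\int_0^{2\pi}j[\chi]\,d\theta$. Since $\Gamma_\nu'=2\int\mathrm{Im}(\partial_r\chi^*\partial_\theta\chi)\,d\theta$, we have $|\Gamma_\nu'|\le r\int|\nabla\chi|^2d\theta$. Integration by parts bounds the third term of Eq. (18):
$$
\int\frac vrf^2j[\chi]=\delta_\nu\Gamma_\nu(s)-\int_0^\infty F\,\Gamma_\nu'\,dr\ \ge\ \delta_\nu\Gamma_\nu(s)-\int|F||\nabla\chi|^2 .
$$

By Eq. (16) we can choose $\eta$ with
$$
\frac{c^2\Lambda}{4\gamma_-}<\eta<1-2\Omega T_*-|c|\rho_0\sqrt{T_*/2}.
$$
Appendix B proves that, for large $R$ and all $r>0$,
$$
|F|\le\tfrac12(1-\eta\tau^2)f^2,\qquad\tau=\min(1,r/R).\tag{21}
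$$

The ceiling gives $r^2n\le\Lambda R\tau^2/2\pi$, so the density-current term obeys
$$
\big|\tfrac C2\sigma f^2j[\chi]\big|\le\frac{|c|}2\sqrt{\frac\Lambda\gamma}\;\big(\sqrt G\,|\sigma|\big)\big(\tau f|\nabla\chi|\big).
$$
Because $c^2\Lambda<4\eta\gamma$, this is absorbed with a margin by $\frac\eta2\tau^2f^2|\nabla\chi|^2+\frac G2\sigma^2$. We obtain, for almost every $s$,
$$
E[\psi]-E_\nu\ge\kappa\mathcal D_\nu+\delta_\nu\Gamma_\nu(s),\qquad\mathcal D_\nu=\int\big[\tau^2f^2|\nabla\chi|^2+G\sigma^2\big].\tag{22}
$$

Equation (22) extends to every state obeying Eq. (5). Multiply $\psi$ by radial cutoffs, logarithmic near the origin, and replace $E$ by $E-\mu(\int n-1)$, for which Eq. (18) needs no normalization. The cutoffs preserve the ceiling and converge in the energy norm. Fatou's lemma then applies to $\mathcal D_\nu$.

### C. Exact rotational symmetry

It remains to remove the last term of Eq. (22), which arises because $\nu$ must be an integer. With $\ell$ the arc length, set
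$$
I_\nu(s)=\oint_{r=s}\big[|\partial_\ell\chi|^2+(|\chi|^2-1)^2\big]d\ell .
$$
For $|x|\le1$, both $f^2$ and $Gf^4$ are of order $1/R$, and $|\chi|\le K$. Therefore
$$
\int_{R-1}^{R+1}I_\nu\,ds\le KR\,\mathcal D_\nu,\qquad|\Gamma_\nu(s)|\le K\sqrt{R\,I_\nu(s)}.\tag{23}
$$

Let $\psi$ be a ground state. The giant vortex lies strictly under the ceiling (Appendix B), so $E[\psi]\le E_{\nu_0}$. Averaging Eq. (22) over $s$ and using Eqs. (20) and (23) gives $\kappa\mathcal D_{\nu_0}\le KR^{-1}\sqrt{\mathcal D_{\nu_0}}$. Hence $\mathcal D_{\nu_0}\le K/R^2$, and $I_{\nu_0}(s)\le K/R$ on a set of radii of measure at least one.

On these circles the one-dimensional Sobolev inequality gives $\max(|\chi|^2-1)^2\le KI_{\nu_0}\to0$. Thus $\chi$ has a winding number $N(s)$, and $|N(s)|\le K\sqrt{RI_{\nu_0}}\le K$. Only boundedly many values are possible, so one value $N$ occurs on a set $S$ of radii of measure at least $\kappa$.

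Now decompose the same $\psi$ with $\nu=\nu_0+N$. Since $f_\nu/f_{\nu_0}\to1$ on $|x|\le1$, the new $\chi$ satisfies $|\chi|\ge\frac12$ and has zero winding for $s\in S$. Subtracting the vanishing winding integral, we find
$$
|\Gamma_\nu(s)|=\Big|\oint\big(1-|\chi|^{-2}\big)\,\mathrm{Im}(\chi^*\partial_\ell\chi)\,d\ell\Big|\le I_\nu(s).
$$
We average Eq. (22) over $S$ and use $E_\nu\ge E_{\nu_0}$:
$$
0\ge E[\psi]-E_\nu\ge\big(\kappa-KR|\delta_\nu|\big)\mathcal D_\nu .
$$
As $R\delta_\nu\to0$, this forces $\mathcal D_\nu=0$, so $\chi$ is a constant phase. Equation (17) follows from Eq. (19), which completes the proof.

### D. Comparison with the reported circulation

The example of Ref. [16] has $r_0=4$, $\Omega=0.45$, $g=250$ and $C=12$. It lies outside the proven range, since $R\approx5.02$ and Eq. (16) fails, but it provides a test of Eq. (17). Dropping the remainder gives $\nu\approx11.32+9.65\,\bar\rho$. With $\gamma_0\approx3.62$, the bounds of Appendix A give $0.284<\bar\rho<0.450$, and so $14.0<\nu<15.7$. The reported value is $\nu=15$.

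## V. Stability of multiply quantized vortices

We now ask where a giant vortex can be stable at all. No ceiling is imposed in this section. We call a stationary state *stable* if the second variation of $E$ at fixed norm is nonnegative. This excludes anomalous modes and complex Bogoliubov-de Gennes frequencies. The states of Result 2 are stable, because they are minimizers that do not touch the ceiling.

Equation (18) holds around any giant vortex, with $E_\nu$ replaced by its energy. Setting $\chi=1+\epsilon\xi$ gives the second variation
$$
Q[\xi]=\int\Big[\tfrac12f^2|\nabla\xi|^2+2Gf^4(\mathrm{Re}\,\xi)^2+\Big(\frac\nu{r^2}-\Omega-Cf^2\Big)f^2j[\xi]\Big].\tag{24}
$$
For $\xi=\alpha\cos\theta+i\beta\sin\theta$ this equals $\frac14(\alpha^2+\beta^2)A+\alpha^2GB+\alpha\beta(\nu A-\Omega-CB)$. Stability therefore requires, at any radius,
$$
(\nu A-\Omega-CB)^2\le A\big(\tfrac14A+GB\big).\tag{25}
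$$

Suppose in addition that multiplication by $e^{\pm i\theta}$ does not lower the energy, so that $|\nu A-\Omega-CB/2|\le A/2$. If $|C|B>2A$, Eq. (25) then gives $G\ge|C|(|C|B-2A)/4A>0$. A stable giant vortex of this kind is effectively repulsive. The example of Ref. [16] is also repulsive, with $G=70$.

For large rings much more can be said.

**Result 3.** *There are constants $K$ and $R_0$, depending only on $\Omega$, such that for $R\ge R_0$ and arbitrary real $g$ and $C$, every stable giant vortex satisfies*
$$
|C|\le K,\qquad|\nu-\Omega R^2|\le KR,\qquad-\frac KR\le g-C\nu\le KR,\qquad|\mu-V_0|\le K.\tag{26}
$$

Since $\Omega R^2(C_*-C)=G+C(\nu-\Omega R^2)$, this has three consequences.

- Stability requires $|C-C_*|\le K/R$, so the window of Result 2 has the optimal order. If $g\ll R^2$, then $C\to0$ and $R(C_*-C)\ge-o(1)$. The upper end of the window is therefore sharp, which proves statement 3 of Sec. I.
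- At $C=0$, stability requires $g\le KR$. For arbitrary $C$ it requires $g\le KR^2$, and Result 2 attains this order.
- Every stable giant vortex in a large ring has $\mu<0$, in agreement with Ref. [16]. The sign comes from the centrifugal offset $V_0$ and does not indicate attraction.

### A. Two local estimates

The potential $U$ is convex, with $U''=1+3\nu^2/r^4$. Its minimum $U_m$ lies at $r_m$, where $\nu^2/r_m^4=1-r_0/r_m$. Thus $r_m>r_0$, $|\nu|<r_m^2$, and $1\le U''\le4$ for $r\ge r_m$.

Let $a(r)$ be a normalized bump of fixed shape supported in $|r-s|<1$, and write $\langle\cdot\rangle_s$ for the average with weight $a^2$. Put $\varepsilon_s=\max(1,\langle U-\mu+2Gf^2\rangle_s)$. For $f\xi=ae^{il\theta}$ with $l\ne0$, Eq. (24) gives
$$
0\le K\varepsilon_s+Kl^2/s^2+l\,\langle\nu/r^2-\Omega-Cf^2\rangle_s .
$$
Choose $l=\pm\lceil s\sqrt{\varepsilon_s}\rceil$. For $s\ge\kappa r_m$ we obtain a local form of the Landau criterion,
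$$
\big|w(s)-Cs\langle f^2\rangle_s\big|\le K\sqrt{\varepsilon_s}.\tag{27}
$$

For $G>0$ and $r>1$ we also have
$$
\sqrt G\,f(r)\le2+\sqrt M,\qquad M=\max_{|r'-r|\le1}\big(\mu-U(r')\big)_+ .\tag{28}
$$
This follows from the Keller-Osserman comparison [20]. On the unit disc $|\mathbf z|<1$ around the given point, $\sqrt Gf$ is a subsolution of $-\frac12\nabla^2Y+Y^3-MY=0$. The function $Y=\sqrt M+2/(1-|\mathbf z|^2)$ is a supersolution that diverges at the boundary. Since $Y^3-MY$ is increasing for $Y\geq\sqrt M$, the difference $\sqrt Gf-Y$ cannot have a positive maximum.

### B. Bound on the width of the annulus

We claim that stability implies
$$
|\mu-U_m|\le K,\qquad\int(U-U_m)f^2\le K,\qquad GB\le K.\tag{29}
$$

*Case $G>0$.* Put $b^2=\mu-U_m$ and suppose that $b$ is large. Let $r_-<r_m<r_+$ solve $U=\mu$. Then $b/\sqrt2\le r_+-r_m\le\sqrt2b$, and $|U'|\le Kb$ on $[r_m,r_++2]$. Equation (28) gives $G\langle f^2\rangle_{r_+}\le Kb$ and $\varepsilon_{r_+}\le Kb$.

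At the midpoint $r_c=(r_m+r_+)/2$, convexity gives $\mu-U\ge b^2/2$. The operator $-\frac12\nabla^2+U+Gf^2-\mu$ is nonnegative because it annihilates $f>0$. Testing it with the bump gives $G\langle f^2\rangle_{r_c}\ge b^2/2-Kb$, while Eq. (28) gives $\varepsilon_{r_c}\le Kb^2$.

We subtract Eq. (27) at $r_+$ from Eq. (27) at $r_c$, using $|w'|\le2$ between the two points. This yields
$$
\frac{|C|r_+}{G}\Big(\frac{b^2}4-Kb\Big)\le Kb,\qquad\text{so}\qquad\frac{|C|r_+}G\le\frac Kb .
$$
Stability of the dense interior thus limits $C$ so strongly that nonlinear rotation has little effect at the dilute edges. In particular, Eq. (27) now gives $|w(r_+)|\le K\sqrt b$.

Since $b\le\sqrt2r_+$, it follows that $\nu\ge\Omega r_+^2/2$ for large $b$. The equality $U(r_-)=U(r_+)$ implies $\nu^2/2r_-^2\le r_+^2$, so $r_-\ge\Omega r_+/3$. Hence $U''\le K$ for $r\geq r_--2$, and $|U'|\le Kb$ near $r_-$. The same edge estimate gives $|w(r_-)|\le K\sqrt b$. On the other hand,
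$$
w(r_-)-w(r_+)\ge\Omega(r_+-r_-)\ge\Omega b/\sqrt2 .
$$
These bounds are compatible only if $b\le K$. Equation (29) then follows from $b^2=\int[\frac12f'^2+(U-U_m)f^2+Gf^4]$.

*Case $G\le0$.* Testing the same nonnegative operator with a bump at $r_m$ gives $\mu\le U_m+K$. Equation (25) gives $GB\ge-A/4$, so $\mu-U_m\ge\int(U-U_m)f^2-A/4$. Expanding $V$ and $\nu^2/2r^2$ about $r_m$, and using $\nu^2\ge1$, we have
$$
U-U_m\ge\tfrac12(r-r_m)^2+\frac1{2r^2}-\frac3{2r_m^2}.
$$
Hence $A\le K$, and Eq. (29) follows again.

### C. Location of the stable window

By Eq. (29), half of the norm lies within a bounded distance of $r_m$. There is therefore a radius $s_1=r_m+O(1)$ with $s_1\langle f^2\rangle_{s_1}\ge\kappa$. Because the total norm is one, there is also a radius $s_2=r_m+O(1)$ with $s_2\langle f^2\rangle_{s_2}\le\kappa/2$. At both radii $\varepsilon_s\le K$, by Eqs. (28) and (29). Comparing Eq. (27) at the two gives $|C|\le K$, and then $|w(r_m)|\le K$.

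The equation for $r_m$ now reads
$$
r_0=r_m\big[1-(\Omega+w(r_m)/r_m)^2\big]=(1-\Omega^2)r_m+O(1).
$$
Thus $r_m=R+O(1)$, $\nu=\Omega R^2+O(R)$ and $U_m=V_0+O(1)$. Equation (29) then gives $\int(w^2+x^2)f^2\le K$, so $A\le K/R^2$. Concentration of the norm gives $B\ge\kappa/R$. The inequalities $-A/4\le GB\le K$ complete the proof of Eq. (26).

## VI. Conclusion

We have shown that nonlinear rotation creates a giant vortex in a large toroidal trap by screening the contact repulsion. For $R\ll g\ll R^2$ the transition occurs at $C_*=g(1-\Omega^2)^2/\Omega r_0^2$. On the way to it, the annulus loses vorticity according to Eq. (12). Just below $C_*$ the ground state is an exact giant vortex, whose circulation is given by Eq. (17). No giant vortex of any charge is stable outside a window of width $O(1/R)$ around $C_*$.

These results are asymptotic in $R$, and we have not estimated how large $R$ must be. The lower end of the window is fixed in order of magnitude, but $\Delta$ need not be the best constant. Result 1 concerns coarse-grained vorticity and does not establish crystalline order. The arrangement of the last row of vortices, and the lifetime of the giant vortex against the collapse in Eq. (3), remain to be determined.

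## Appendix A: The radial profile

*Convergence.* Let $R\to\infty$ with $q$ and $\gamma$ converging, the latter to a positive value. In terms of $u=\sqrt{2\pi r}f_\nu$,
$$
E_\nu-V_0=\int_{-R}^\infty\Big[\tfrac12u'^2+\Big(\tfrac12w^2-\frac1{8r^2}+\tfrac12(1-\Omega^2)x^2\Big)u^2+\frac{\gamma R}{2r}u^4\Big]dx .
$$
For large $R$ we have $\frac12w^2-1/8r^2\ge-1$. Also $w\to q-2\Omega x$ locally uniformly, so the potential tends to $q^2/2m+\frac12\omega^2y^2$ with $y=x-2\Omega q/\omega^2$.

Compactly supported trial functions give $\limsup(E_\nu-V_0)\le q^2/2m+e(\gamma)$. Hence $u$ is bounded in $H^1$ with bounded second moment, and subsequences converge in $L^2$ and uniformly. By lower semicontinuity, every limit is the unique positive minimizer of Eq. (14). Moreover $\mu-V_0\le2(E_\nu-V_0)\le K$.

*Height.* From now on $u$ denotes the minimizer of Eq. (14), and $\mu_1$ its chemical potential. By rearrangement, $u$ is even and decreasing for $y>0$. Comparing its energy with that of the oscillator ground state $u_0$ gives $\bar\rho\le\int u_0^4\,dy=\rho_0/\sqrt2$.

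The Wronskian $u_0u'-uu_0'$ vanishes at $0$ and at $\infty$. Its derivative $2uu_0(\gamma\rho-\mu_1+\omega/2)$ changes sign only from positive to negative. Hence $u/u_0$ is nondecreasing for $y>0$, and normalization gives $\rho(0)\le\rho_0$.

*Tail moments.* Define the even function
$$
T(y)=\frac2{\rho(y)}\int_y^\infty y'\rho\,dy',
$$
and let $P=-u'/u$. The GP equation reads $P^2-P'=\omega^2y^2+2\gamma\rho-2\mu_1$. Differentiating it gives $(\rho P'+\gamma\rho^2)'=-2\omega^2y\rho$. Consequently
$$
P'=\omega^2T-\gamma\rho,\qquad T'=-2y+2PT .
$$
At infinity $P\sim\omega y$, so $T\to1/\omega\le T_*$. At an interior maximum of $T$ we have $T''=-2+2P'T\le0$, that is, $\omega^2T^2-\gamma\rho T\le1$. Therefore
$$
T\le T_*\qquad\text{for }0<\gamma\le\gamma_0.\tag{A1}
$$

For $y\ge0$, monotonicity of $\rho$ gives $(\int_y^\infty\rho\,dy')^2\le2\rho(y)\int_y^\infty y'\rho\,dy'=\rho^2T$. The function $\rho(\bar\rho-\rho)$ has zero integral on the half-line and changes sign once, from negative to positive. Hence
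$$
0\le\int_y^\infty\rho(\bar\rho-\rho)\,dy'\le\rho(y)\,\rho_0\sqrt{T_*/2}.\tag{A2}
$$
The integral is odd in $y$, so its modulus obeys the same bound for all $y$.

Finally, $\int y^2\rho\,dy=\frac12\int\rho T\,dy\le T_*/2$. Every probability density of variance $\varsigma^2$ satisfies $\int\rho^2dy\ge3/(5\sqrt5\,\varsigma)$ [21]. Thus $\bar\rho\ge\frac35\sqrt{2/(5T_*)}$, a bound used only in Sec. IV D.

## Appendix B: Proof of Eq. (21)

*Tails.* Choose $\eta<\eta_1<1-2\Omega/\omega$, which is possible because $T_*\ge1/\omega$. Put $p=f'/f$ and $\beta=w/(1-\eta_1\tau^2)$. Equation (9) gives
$$
p'+p/r+p^2\ge w^2+(1-\Omega^2)x^2-K .
$$
From $rw=qR-\Omega x(r+R)$ we get $\Omega|x|-K\le\tau|w|\le2\Omega|x|+K$ and $|(r\beta)'/r|\le K$. Convexity in $\tau^2$ gives
$$
\beta^2-w^2\le\tau^2w^2\big[(1-\eta_1)^{-2}-1\big].
$$
By the choice of $\eta_1$, $4\Omega^2[(1-\eta_1)^{-2}-1]<1-\Omega^2$. Hence, for any sufficiently large fixed $X$,
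$$
(p-\beta)'+(p-\beta)(1/r+p+\beta)>0\qquad\text{for }|x|\ge X .
$$

The function $Z=rf\,(p-\beta)\exp\int_R^r\beta\,dr'$ is therefore increasing in both tails. It vanishes at the origin, where $f\propto r^\nu$, and at infinity, where $f$ and the exponential have Gaussian decay. Thus $p>\beta>0$ for $x\le-X$, and $p<\beta<0$ for $x\ge X$.

In particular, $f$ increases in the inner tail and $rf$ decreases in the outer tail. On $|x|\le X$ we have $2\pi Rf^2\to\rho\le\rho_0<1$. Together these facts give $\sup(f^2/n_\Lambda)<1$, and hence $rf^2\le K\tau$.

Now let $H=\frac12(1-\eta\tau^2)f^2$. Taking the upper sign in the inner tail and the lower sign in the outer tail, we find
$$
\pm H'\ge f^2\big[|w|+(\eta_1-\eta)\tau^2|w|-\eta\tau/R\big]\ge f^2|v| .
$$
The last step holds for large $X$, because $|v|\le|w|+K\tau$ and $\tau|w|\ge\Omega X-K$. Integrating from $0$ or from $\infty$ gives $|F|\le H$, which is Eq. (21) for $|x|\ge X$.

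*Bulk.* The same estimate bounds $R\int_{|x|>X}f^2|v|\,dr$ by the sum of the values of $Rf^2/2$ at $x=\pm X$. This can be made arbitrarily small by increasing $X$, so we may pass to the limit in $F$ and $\delta_\nu$. By Eq. (19),
$$
v\to-2\Omega y-\tfrac c2(\rho-\bar\rho).
$$
The limit has zero mean with weight $\rho$, so $R\delta_\nu\to0$. Uniformly for $|x|\le X$ and in $s$, Eqs. (A1) and (A2) then give
$$
\frac{2|F|}{f^2}\to\frac2\rho\Big|\int_y^\infty\rho\big[2\Omega y'+\tfrac c2(\rho-\bar\rho)\big]dy'\Big|\le2\Omega T_*+|c|\rho_0\sqrt{T_*/2}<1-\eta .
$$
This completes the proof of Eq. (21).

## Appendix C: The density bound in Result 1

Let $\psi$ be a ground state and $a=|\psi|$. For bounded real $\zeta$ with $a\nabla\zeta\in L^2$, half the first variation of $E_0+E_1$ along $\zeta\psi$ is
$$
\mathcal L(\zeta)=\int\Big\{\tfrac12a\nabla a\cdot\nabla\zeta+\zeta\Big[\tfrac12|D\psi|^2+\tfrac12(1-\Omega^2)x^2n+(g-C\Omega r^2)n^2-Crn\,\mathrm{Im}(\psi^*D_\theta\psi)\Big]\Big\}.
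$$

Take $\zeta_0=(1-2n/n_\Lambda)_+$. Since $E_0\le Kd^2$, we have $\int n^2\le K/Rd$ and $\int x^2n\le Kd^2$, so $\int\zeta_0n\to1$. Also $a\nabla a\cdot\nabla\zeta_0\le2a|\nabla a|/R$, so $\mathcal L(\zeta_0)\le Kd^2$.

For any $\zeta\ge0$, we may remove density along $\zeta\psi$ and restore the norm along $\zeta_0\psi$ without violating the ceiling. Minimality therefore gives $\mathcal L(\zeta)\le Kd^2\int\zeta n$. We insert $|D\psi|^2=|\nabla a|^2+|\mathrm{Im}(\psi^*D\psi)|^2/n$, use $|C|(r+R)n\le K$, and complete the squares. The result, in the weak sense, is
$$
-\tfrac12\nabla^2a+\Big[\tfrac14(1-\Omega^2)x^2+2\pi R\gamma_0a^2-K_1d^2\Big]a\le0
$$
for some constant $K_1$.

Define $a_0$ by $2\pi R\gamma_0a_0^2=K_1d^2$. Choose $r_1=R+O(d)$ such that $\frac14(1-\Omega^2)x^2\ge K_1d^2+\frac12$ for $r\ge r_1$. Then $\bar a=a_0\min(1,e^{r_1-r})$ is a weak supersolution. Testing the difference of the two inequalities with $(a-\bar a)_+$ gives $a\le\bar a$. Since $a_0^2=O(1/Rd)$, we conclude that $n\le(K/d)\,n_\Lambda$.
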